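# Sharp stability, large-data relaxation and blow-up for the kinetic myxobacteria model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanzler and Schmeiser proved that the uniform state of their kinetic myxobacteria model is exponentially stable if the diffusivity $\mu$ is sufficiently large compared with the mass and the perturbation is small in $H^2$. We determine the exact stability threshold and the behaviour at the threshold. We replace $H^2$-smallness by a scale-invariant bound in $L^\infty$. In particular, every periodic datum with $0\le f_I\le\delta_0\mu$ relaxes exponentially, where $\delta_0$ depends only on the cross-section. For the Maxwellian cross-section we show that no condition on diffusivity and mass alone can suffice: for every $\mu$ and every positive mass, some smooth solutions blow up in finite time.

## 1. Introduction

### 1.1 The model

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with angles represented in $[-\pi,\pi]$, and let $\omega(\varphi)=(\cos\varphi,\sin\varphi)$. We study

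$$\partial_tf+\omega\cdot\nabla_xf=\mu\,\partial_\varphi^2f+Q(f,f),\qquad f(0)=f_I,\qquad (x,\varphi)\in\mathbb R^2\times\mathbb T. \tag{1}$$

Two bacteria with directions $\varphi$ and $\varphi_*=\varphi+\theta$ collide at rate $b(\theta)$. If $|\theta|<\pi/2$, they align: $\varphi'=\varphi_*'=\varphi+\theta/2$. Otherwise they reverse: $\varphi'=\varphi+\pi$ and $\varphi_*'=\varphi_*+\pi$. Put $\alpha=\theta/2$ in the first case and $\alpha=\pi$ in the second. The collision operator of [HKMS, KS] is then

$$Q(f,g)(\varphi)=\int_{-\pi}^{\pi}b(\theta)\big[f(\varphi-\alpha)\,g(\varphi-\alpha+\theta)-f(\varphi)\,g(\varphi+\theta)\big]\,d\theta. \tag{2}$$

We allow any even measurable $b:\mathbb T\to[0,1]$. The two cases in [KS] are *rods*, $b=|\sin\theta|$, and the *Maxwellian* case, $b=1$.

"Periodic" means $\ell$-periodic in $x_1$ and $x_2$. Norms of periodic functions are taken on $\Omega_\ell=(\mathbb R/\ell\mathbb Z)^2\times\mathbb T$. For periodic data, the equilibrium $f_0$ is the mean of $f_I$; in the notation of [KS], $f_0=M/2\pi$. Solutions are mild solutions that are bounded on compact time intervals. They are unique (Section 2).

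Write $\Pi f=\frac1{2\pi}\int f\,d\varphi$, $P=1-\Pi$ and $e_n=e^{in\varphi}$. By (2), the operator $Kh=Q(h,1)+Q(1,h)$ satisfies $Ke_n=k_ne_n$, where

$$k_n=2\int_{|\theta|<\pi/2}b\,\cos\tfrac{n\theta}2\big(1-\cos\tfrac{n\theta}2\big)\,d\theta-\big(1-(-1)^n\big)\int_{|\theta|>\pi/2}b\,(1+\cos n\theta)\,d\theta. \tag{3}$$

Set $\kappa=\sup_{n\ge1}k_n/n^2\ge0$. We have $\kappa=1/6$ for rods and $\kappa=1-\pi/4$ in the Maxwellian case (Section 2).

### 1.2 Previous results

To my knowledge, the best result for (1) is [KS, Theorem 1]. It states that if $\mu/f_0$ is large enough and $\|f_I-f_0\|_{H^2}$ is small enough, then the periodic solution is global and

$$\|f(t)-f_0\|_{H^2}\le Ce^{-\lambda t}\|f_I-f_0\|_{H^2}. \tag{4}$$

The linear part of that proof already requires $\mu>13\pi f_0$. The value $\mu=\kappa f_0$ is identified in [KS] as the spectral threshold of the spatially homogeneous equation, and the bifurcation there is computed formally.

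Stability up to a phase transition is known for some other alignment models.

- Merino-Aceituno, Schmeiser and Winter [MSW] treat the Vicsek–BGK equation at large Knudsen number.
- Gu and He [GH] treat a Vicsek equation with a smooth spatial interaction kernel.
- Bouin and Frouvelle [BF] treat the local Vicsek equation on a torus and on the whole space. In two dimensions their perturbations are small in $H^s_xL^2_\varphi$ with $s>7/8$.

Both [MSW] and [BF] mention finite-time blow-up as a possibility.

For one-dimensional granular gases, small-mass global existence is proved in [BP]; see also [JR]. For a granular Vlasov equation, [CSWX] constructs blow-up with infinite mass and gives numerical and heuristic evidence for finite mass. Singularities for the elastic Landau and Boltzmann equations with very hard potentials were recently constructed from Euler implosions [BCG+, JSW+]. None of these results applies to (1).

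### 1.3 New results

**Theorem 1 (bounded perturbations, up to the threshold).** Fix $a_0>0$ with $\kappa a_0<1$. There are $\delta,c,C>0$, depending only on $b$ and $a_0$, with the following property. Let $\mu>0$, let $f_0\in[0,a_0\mu]$ be a constant, and let $f_I\in L^\infty(\mathbb R^2\times\mathbb T)$ satisfy

$$\|f_I-f_0\|_\infty\le\delta\mu. \tag{5}$$

(a) The solution is global, and
$$\|f(t)-f_0\|_\infty+(1+\mu t)^{1/2}\|Pf(t)\|_\infty\le C\|f_I-f_0\|_\infty .$$

(b) If $f_I$ is periodic with mean $f_0$, then
$$\|f(t)-f_0\|_\infty\le Ce^{-\lambda t}\|f_I-f_0\|_\infty,\qquad \lambda=\frac{c\mu}{(1+\mu\ell)^2}.$$

(c) If moreover $f_I\in H^k(\Omega_\ell)$ for an integer $k\ge2$, then $f\in C([0,\infty);H^k)$ and
$$\|f(t)-f_0\|_{H^k}\le C'e^{-\lambda t}\|f_I-f_0\|_{H^k},$$
where $C'$ also depends on $k,\mu,\ell$. The $H^k$ norm of the datum may be arbitrarily large.

**Corollary 2 (large data).** Let $f_I\ge0$ be periodic with mean $f_0$.

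(a) There is $\delta_0>0$, depending only on $b$, such that the conclusions of Theorem 1 hold whenever $f_I\le\delta_0\mu$.

(b) Fix $\ell,\mu,f_0$ with $\mu>\kappa f_0$. For every $\Lambda$ there is $\varepsilon>0$ such that, if $\|f_I\|_\infty\le\Lambda$ and $\|f_I-f_0\|_{L^1}\le\varepsilon$, then the solution is global and converges exponentially to $f_0$ in $L^\infty$.

**Theorem 3 (the threshold is exact).** Consider rods or the Maxwellian case. Fix $\ell,\mu,f_0>0$, and consider perturbations $h_I=f_I-f_0\in H^2(\Omega_\ell)$ of mean zero.

(a) If $\mu=\kappa f_0$ and $\|h_I\|_{H^2}$ is small, then the solution is global and
$$\|f(t)-f_0\|_{H^2}\le C\|h_I\|_{H^2}\big(1+t\|h_I\|_{H^2}^2\big)^{-1/2}.$$
There are arbitrarily small $h_I$ for which $\liminf_{t\to\infty}t^{1/2}\|f(t)-f_0\|_{L^1}>0$.

(b) If $\mu<\kappa f_0$, then $f_0$ is nonlinearly unstable: some arbitrarily small smooth perturbations leave a fixed $L^1$ neighbourhood of $f_0$.

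Thus (4) holds for all small perturbations **if and only if** $\mu>\kappa f_0$. For rods, the constant $13\pi$ is replaced by the optimal $1/6$. Corollary 2(a) assumes no closeness to equilibrium relative to $f_0$. It is optimal up to the value of $\delta_0$, because Theorem 3(b) excludes $\delta_0>1/\kappa$.

One might hope to remove all restrictions on the datum when $\mu/f_0$ is large. This is false.

**Theorem 4 (blow-up).** Assume $b\ge b_0>0$ on $(-\pi/2,\pi/2)$, as in the Maxwellian case. Let $\mu\ge0$, $\ell>0$ and $f_0>0$ be arbitrary. For every small $\varepsilon>0$ there is a smooth periodic $f_I^\varepsilon\ge0$ with mean $f_0$ whose solution has maximal existence time $T_*\le C\varepsilon$, and
$$\lim_{t\to T_*}\|f(t)\|_\infty=\infty,\qquad\int_0^{T_*}\|\Pi f(t)\|_\infty\,dt=\infty.$$
Moreover, $f_I^\varepsilon\to f_0$ in $L^p(\Omega_\ell)$ as $\varepsilon\to0$, for every $1\le p<2$.

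Theorem 4 does not cover rods. Whether rods admit blow-up for large data remains open.

## 2. Preliminaries

Write $\Delta\psi=\psi(\varphi')+\psi(\varphi_*')-\psi(\varphi)-\psi(\varphi_*)$ for the change of $\psi$ in a collision. From (2) we get $\Pi Q(f,g)=0$, $Q(1,1)=0$, and

$$\int Q(f,f)\psi\,d\varphi=\frac12\iint b(\varphi_*-\varphi)\,\Delta\psi\,ff_*\,d\varphi\,d\varphi_*. \tag{6}$$

Since $Q$ is an integral of products of angular translates, Hölder's inequality and Moser's product inequality give

$$\|Q(f,g)\|_{L^p}\le4\pi\|f\|_\infty\|g\|_{L^p},\qquad \|Q(f,g)\|_{H^k}\le C\big(\|f\|_\infty\|g\|_{H^k}+\|f\|_{H^k}\|g\|_\infty\big). \tag{7}$$

### Local theory

With $B$ a standard Brownian motion, the collisionless semigroup is
$$S(t)g(x,\varphi)=\mathbb E\,g\Big(x-\int_0^t\omega(\varphi+\sqrt{2\mu}B_s)\,ds,\ \varphi+\sqrt{2\mu}B_t\Big).$$
The random map in this formula preserves measure and moves $x$ by at most $t$. Its derivatives are bounded for bounded $t$. Hence $S(t)$ is a positive contraction on every $L^p$ and a strongly continuous semigroup on $H^k(\Omega_\ell)$.

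A mild solution satisfies $f(t)=S(t)f_I+\int_0^tS(t-s)Q(f,f)(s)\,ds$, with the integral taken pointwise almost everywhere.

**Lemma 5.** Every $f_I\in L^\infty$ has a unique maximal solution on an interval $[0,T_*)$, with the following properties.

1. The solution exists and is bounded by $2\|f_I\|_\infty$ for $t\le c/\|f_I\|_\infty$. If $T_*<\infty$, then $\|f(t)\|_\infty\to\infty$ as $t\to T_*$.
2. Nonnegativity, periodicity and the mean of periodic data are preserved.
3. If two data agree for $|x-x_0|\le R$, their solutions agree for $|x-x_0|\le R-t$ while both exist.
4. If $f_I\in H^k(\Omega_\ell)$ with $k\ge2$, then $f\in C([0,T_*);H^k)$.

*Proof.* Existence, uniqueness and (1) follow from Picard iteration and (7). For nonnegativity, run the iteration with $e^{-\Lambda t}S(t)$ and $Q(f,f)+\Lambda f$, where $\Lambda=4\pi\|f_I\|_\infty$. This source is nonnegative when $0\le f\le2\|f_I\|_\infty$. Periodicity follows from uniqueness, and the mean is preserved because $\Pi Q=0$.

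For (3), apply Gronwall's lemma to the supremum of the difference over $|x-x_0|\le R-t$. For (4), the iteration also converges in $H^k\subset L^\infty$. By (7) and Gronwall's lemma, the $H^k$ norm stays finite while the $L^\infty$ norm does. ∎

### The two physical cross-sections

Let $\beta_j=\int_{|\theta|<\pi/2}b\cos j\theta\,d\theta$. For even $m,n$, reversals do not contribute to (2), and

$$Q(e_m,e_n)=(\beta_{(n-m)/2}-\beta_n)\,e_{m+n}. \tag{8}$$

Direct integration gives:

| | $\beta_0$ | $\beta_1$ | $\beta_2$ | $\beta_3$ | $\beta_4$ | $k_2=2\beta_1-\beta_0-\beta_2$ |
|---|---|---|---|---|---|---|
| rods | $2$ | $1$ | $-2/3$ | $-1$ | $-2/15$ | $2/3$ |
| Maxwellian | $\pi$ | $2$ | $0$ | $-2/3$ | $0$ | $4-\pi$ |

The first term of (3) is at most $\beta_0/2$. Hence $k_1\le-1$ for rods, and $k_1\le\pi/2-2(\pi-2)<0$ in the Maxwellian case. For $n\ge3$ we have $k_n/n^2\le\beta_0/18<k_2/4$ in both cases. So $\kappa=k_2/4$, and the supremum is attained only at $n=2$.

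### Scaling

For $\mu>0$, the substitution $f(t,x,\varphi)=\mu F(\mu t,\mu x,\varphi)$ reduces (1) to diffusivity $1$. The equilibrium becomes $a=f_0/\mu$ and the period becomes $L=\mu\ell$. We use this normalization in Sections 3–5. Put
$$\mathcal L=\partial_\varphi^2+aK,\qquad \mathcal Le_n=-\gamma_ne_n,\qquad\gamma_n=n^2-ak_n.$$

Let $G(t)$ be the semigroup of $A=\mathcal L-\omega\cdot\nabla_x$, obtained from $S(t)$ by adding the bounded operator $aK$. It has norm at most $e^{8\pi at}$ on each $L^p$, commutes with translations in $x$, and propagates at speed at most $1$. The equation for $h=f-a$ is

$$h(t)=G(t)h_I+\int_0^tG(t-s)Q(h,h)(s)\,ds. \tag{9}$$

## 3. The linearized Green function

In this section $0\le a\le a_0$, so $\gamma_n\ge\gamma n^2$ with $\gamma=1-\kappa a_0>0$. Constants depend only on $b$ and $a_0$ unless indicated. We write $\langle\cdot\rangle=1+|\cdot|$, and $\|\cdot\|$ denotes the norm of $L^2(\mathbb T,d\varphi/2\pi)$.

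For $\zeta=\xi+i\eta\in\mathbb C^2$, let
$$E(t,\zeta)=\exp\big(t(\mathcal L-i\zeta\cdot\omega)\big).$$
This is an analytic semigroup on $L^2(\mathbb T)$, and it is entire in $\zeta$.

**Lemma 6.** Let $|\eta|\le1$ and $d(\xi)=|\xi|^2/\langle\xi\rangle^2$. Then

$$\|E(t,\zeta)\|_{2\to2}\le C\exp\big(C|\eta|^2t-c\,d(\xi)t\big), \tag{10}$$

$$\|E(\tau,\zeta)\|_{2\to2}\le C_{\tau,N}\langle\xi\rangle^{-N}\qquad(\tau>0,\ N\in\mathbb N). \tag{11}$$

Estimate (11) does not require $\kappa a_0<1$.

The first estimate uses the mode-by-mode hypocoercivity method of [DMS, BDMMS]. The second uses a level-set resolvent argument of the kind used for shear flows [W, CZG].

*Proof.* By rotation, assume $\xi=(r,0)$ with $r\ge0$. Then $u(t)=E(t,\zeta)u(0)$ solves
$$\partial_tu=\mathcal Lu-ir\cos\varphi\,u+(\eta\cdot\omega)u.$$

*Proof of (10).* Since $\Pi\omega\Pi=0$,
$$\tfrac d{dt}\|u\|^2\le-2\gamma\|Pu\|^2+4|\eta|\|Pu\|\|u\|\le-\gamma\|Pu\|^2+C|\eta|^2\|u\|^2.$$
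Let $u_0=\Pi u$ and $u_1=\Pi(u\cos\varphi)$, so that $|u_1|\le\|Pu\|$. The equation gives
$$|\dot u_0|\le\langle r\rangle\|Pu\|,\qquad \big|\dot u_1+\tfrac{ir}2u_0\big|\le C\langle r\rangle\|Pu\|+|\eta||u_0|.$$
Thus $Y=r\langle r\rangle^{-2}\operatorname{Im}(u_1\bar u_0)$ satisfies $|Y|\le\|u\|^2$ and
$$\begin{aligned}\dot Y&\le-\tfrac d2|u_0|^2+C\sqrt d\,|u_0|\big(\|Pu\|+|\eta||u_0|\big)+\|Pu\|^2\\&\le-\tfrac d4|u_0|^2+C\|Pu\|^2+C|\eta|^2\|u\|^2.\end{aligned}$$
For a small fixed $\varepsilon$, the quantity $\mathcal E=\|u\|^2+\varepsilon Y$ is equivalent to $\|u\|^2$ and satisfies $\dot{\mathcal E}\le(C|\eta|^2-cd)\mathcal E$. This proves (10).

*Proof of (11).* We use only that $\mathcal B=aK+\eta\cdot\omega$ is bounded. In particular, $\|u(t)\|\le e^{C(t-s)}\|u(s)\|$ for $s\le t$, uniformly in $r$. So we may assume $r\ge1$.

Fix a nonzero real $\chi\in C_c^\infty(0,\tau)$, and put $z=\chi u$ and $F=\chi'u+\chi\mathcal Bu$. Take the Fourier transform in time, with dual variable $\sigma$:
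$$irV\hat z-\partial_\varphi^2\hat z=\hat F,\qquad V=\cos\varphi+\sigma/r.$$
Let $X^2=\|\hat F\|^2+\|\hat z\|^2$. Testing with $\hat z$ and taking real parts gives $\|\partial_\varphi\hat z\|\le X$. Hence $\|\hat z\|_\infty\le CX$. Testing with $V\hat z$ and taking imaginary parts gives
$$r\|V\hat z\|^2\le\|\hat F\|\|V\hat z\|+\|\partial_\varphi\hat z\|\|\hat z\|,$$
so $\|V\hat z\|^2\le CX^2/r$.

The set $\{|V|\le\varepsilon\}$ has measure at most $C\sqrt\varepsilon$, uniformly in $\sigma/r$. Choosing $\varepsilon=r^{-2/5}$, we obtain
$$\|\hat z\|^2\le C(\varepsilon^{-2}r^{-1}+\varepsilon^{1/2})X^2\le Cr^{-1/5}X^2.$$
Plancherel's theorem yields $\int\chi^2\|u\|^2dt\le C_\tau r^{-1/5}\|u(0)\|^2$. Since $\|u(\tau)\|\le C_\tau\|u(t)\|$ for $t\le\tau$, it follows that $\|E(\tau,\zeta)\|_{2\to2}\le C_\tau r^{-1/10}$. Apply this on $10N$ consecutive intervals of length $\tau/(10N)$. ∎

**Lemma 7.** For $t\ge1$ and $g\in L^\infty(\mathbb R^2\times\mathbb T)$, we have $G(t)g(x)=\int\Gamma_t(y)g(x-y)\,dy$, where the operators $\Gamma_t(y)$ act in $\varphi$. They satisfy $\int\Gamma_t\,dy=e^{t\mathcal L}$ and, for $p,q,k\in\{0,1\}$,

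$$\|\nabla_y^kP^p\,\Gamma_t(y)P^q\|_{2\to\infty}\le C\,t^{-1-(p+q+k)/2}\,e^{-|y|/\sqrt t}. \tag{12}$$

*Proof.* Fourier series give
$$\|e^{s\mathcal L}P\|_{2\to\infty}\le\Big(\sum_{n\ne0}e^{-2\gamma n^2s}\Big)^{1/2}\le Cs^{-1/4}e^{-\gamma s/2}.$$
Suppose $|\eta|\le\min(1,s^{-1/2})$. Then $E(s')$ is uniformly bounded for $s'\le s$, by (10). The Duhamel formulas
$$PE(s)=e^{s\mathcal L}P-i\int_0^se^{(s-s')\mathcal L}P(\zeta\cdot\omega)E(s')\,ds',$$
$$E(s)P=e^{s\mathcal L}P-i\int_0^sE(s')(\zeta\cdot\omega)e^{(s-s')\mathcal L}P\,ds'$$
therefore give

$$\begin{aligned}\|PE(s)\|_{2\to\infty}+\|E(s)P\|_{2\to2}&\le C\big(s^{-1/4}e^{-\gamma s/2}+|\zeta|\big),\\ \|E(s)\|_{2\to\infty}&\le C\big(s^{-1/4}+\langle\xi\rangle\big).\end{aligned} \tag{13}$$

Now let $t\ge1$ and $|\eta|\le t^{-1/2}$. Factor
$$P^pE(t)P^q=P^pE(\tfrac t4)\cdot E(\tfrac14)\cdot E(\tfrac t2-\tfrac14)\cdot E(\tfrac t4)P^q.$$
Use (13) on the outer factors, (11) with $N=7$ on the second, and (10) on the third. This gives
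$$\|P^pE(t,\zeta)P^q\|_{2\to\infty}\le C(t^{-1/2}+|\xi|)^{p+q}\langle\xi\rangle^{-6}e^{-ctd(\xi)}.$$

Define $\Gamma_t(y)=(2\pi)^{-2}\int e^{iy\cdot\xi}E(t,\xi)\,d\xi$. Shift the contour to $\eta=t^{-1/2}y/|y|$, which produces the factor $e^{-|y|/\sqrt t}$. Estimate (12) then follows from
$$\int_{\mathbb R^2}(t^{-1/2}+|\xi|)^n\langle\xi\rangle^{-6}e^{-ctd(\xi)}\,d\xi\le Ct^{-1-n/2}\qquad(0\le n\le3).$$
Fourier inversion gives $\int\Gamma_t=E(t,0)$, and it gives the convolution formula for $g\in L^2$. The formula extends to bounded $g$ by truncation in $x$, finite speed of propagation and dominated convergence. ∎

## 4. Proof of Theorem 1 and Corollary 2

Each factor $P$ in (12) gains $t^{-1/2}$. Using the supremum norm alone in (9) would still lose a logarithm. As in Schauder theory, we avoid this loss with a Hölder seminorm. Ours measures only large spatial scales, so it requires no regularity of the data.

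Let $\delta_yg=g(\cdot+y,\cdot)-g$, and define
$$[g]=\sup_{y\in\mathbb R^2}\frac{\|\delta_yg\|_\infty}{\langle y\rangle^{1/2}},\qquad |g|_t=\|g\|_\infty+\langle t\rangle^{1/4}[g],$$
$$\mathcal N(h)=\sup_{t\ge0}\Big(|h(t)|_t+\langle t\rangle^{1/2}|Ph(t)|_t\Big).$$
Note that $[g]\le2\|g\|_\infty$.

**Lemma 8.** We have $\mathcal N(G(\cdot)g)\le C\|g\|_\infty$. If $F=PF$ and $|F(s)|_s\le\langle s\rangle^{-1/2}$ for all $s$, then $U(t)=\int_0^tG(t-s)F(s)\,ds$ satisfies $\mathcal N(U)\le C$.

*Proof.* For $p,q\in\{0,1\}$ and all $\tau\ge0$,

$$|P^pG(\tau)P^qg|_\tau\le C\langle\tau\rangle^{-(p+q)/2}\|g\|_\infty. \tag{14}$$

For $\tau\le1$ this follows from the boundedness of $G(\tau)$. For $\tau\ge1$, use (12) with $k=0,1$ and the inequality $\min(1,|y|\tau^{-1/2})\le|y|^{1/2}\tau^{-1/4}$. The case $q=0$ proves the first claim.

For $\tau\ge1$ we also use $\int\Gamma_\tau=e^{\tau\mathcal L}$ and $\int\nabla\Gamma_\tau=0$ to replace $g(x-y)$ by $g(x-y)-g(x)$ in the convolution. By (12),

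$$\|PG(\tau)Pg-e^{\tau\mathcal L}Pg\|_\infty\le C\tau^{-3/4}[g],\qquad\|\nabla_xPG(\tau)Pg\|_\infty\le C\tau^{-5/4}[g]. \tag{15}$$

The bound on $U(t)$ is immediate for $t\le2$. For $t\ge2$, write $U=U_1+U_2+U_3$, corresponding to $s\in[0,t/2]$, $[t/2,t-1]$ and $[t-1,t]$.

By (14),
$$|P^pU_1|_t\le Ct^{-(p+1)/2}\int_0^{t/2}\langle s\rangle^{-1/2}ds\le Ct^{-p/2}.$$
Since $G(\tau)$ is bounded for $\tau\le1$ and commutes with $\delta_y$, we have $|P^pU_3|_t\le Ct^{-1/2}$.

On the middle interval, $\|F(s)\|_\infty\le Ct^{-1/2}$ and $[F(s)]\le Ct^{-3/4}$. With $\tau=t-s$, estimate (14) gives
$$|U_2|_t\le Ct^{-1/2}\int_1^t\big(\tau^{-1/2}+t^{1/4}\tau^{-3/4}\big)\,d\tau\le C.$$
Estimate (15) gives
$$\|PU_2\|_\infty\le C\int_1^t\big(t^{-1/2}e^{-c\tau}+t^{-3/4}\tau^{-3/4}\big)\,d\tau\le Ct^{-1/2}.$$
It also gives
$$\|\delta_yPU_2\|_\infty\le Ct^{-3/4}\int_1^\infty\Big(e^{-c\tau}\langle y\rangle^{1/2}+\min\big(\tau^{-3/4},\langle y\rangle\tau^{-5/4}\big)\Big)d\tau\le Ct^{-3/4}\langle y\rangle^{1/2},$$
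where we split the integral at $\tau=\langle y\rangle^2$. Together these bounds give $\mathcal N(U)\le C$. ∎

**Proof of Theorem 1(a).** Since $Q(\Pi h,\Pi h)=0$,
$$Q(h,h)=Q(Ph,h)+Q(\Pi h,Ph).$$
By (7) and the product rule for $\delta_y$, we have $|Q(g_1,g_2)|_t\le4\pi|g_1|_t|g_2|_t$. Hence
$$|Q(h,h)(t)|_t\le8\pi\langle t\rangle^{-1/2}\mathcal N(h)^2.$$
Also $Q=PQ$. By Lemma 8, the Picard iterates of (9), started at $h^0=0$, satisfy
$$\mathcal N(h^{n+1})\le C_1\|h_I\|_\infty+C_1\mathcal N(h^n)^2.$$
If $\|h_I\|_\infty\le\delta:=1/(4C_1^2)$, then $\mathcal N(h^n)\le2C_1\|h_I\|_\infty$ for all $n$. Consequently
$$\|(h^{n+1}-h^n)(t)\|_\infty\le C_T\int_0^t\|(h^n-h^{n-1})(s)\|_\infty\,ds\qquad(t\le T).$$
The iterates therefore converge uniformly on every $[0,T]$. The limit is a global solution with

$$\mathcal N(h)\le2C_1\|h_I\|_\infty. \tag{16}$$

Undoing the scaling gives (a).

**Proof of (b).** If $h$ is $L$-periodic with mean zero, then
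$$\|\Pi h\|_\infty\le\sup_{|y|\le L}\|\delta_yh\|_\infty\le\langle L\rangle^{1/2}[h].$$
So (16) gives $\|h(t)\|_\infty\le C\langle L\rangle^{1/2}\langle t\rangle^{-1/4}\|h_I\|_\infty$. At a time $t_1=C\langle L\rangle^2$ we therefore have $\|h(t_1)\|_\infty\le\frac12\|h_I\|_\infty$. Restart at $t_1,2t_1,\dots$, and use (16) in between. This gives exponential decay with rate $\lambda=c\langle L\rangle^{-2}$, which is (b) after rescaling.

**Proof of (c).** Every nonzero frequency $\xi\in\frac{2\pi}L\mathbb Z^2$ has $d(\xi)\ge\langle L\rangle^{-2}$. At $\xi=0$, functions of mean zero decay like $e^{-\gamma t}$. After decreasing $c$, estimate (10) shows that $G(t)$ has norm at most $Ce^{-2\lambda t}$ on mean-zero functions in $L^2(\Omega_L)$.

Spatial derivatives commute with $A$, and $\partial_\varphi$ commutes with $\mathcal L$. The commutator of $\partial_x^\beta\partial_\varphi^j$ with $\omega\cdot\nabla_x$ has order at most $|\beta|+j$ and contains at most $j-1$ angular derivatives. Its values have zero $x$-average. Induction on $j$ and Duhamel's formula give, for $g$ of mean zero,
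$$\|G(t)g\|_{H^k}\le C_k\langle t\rangle^ke^{-2\lambda t}\|g\|_{H^k}\le C'e^{-\lambda t}\|g\|_{H^k}.$$
By (7), (9) and Lemma 5,
$$e^{\lambda t}\|h(t)\|_{H^k}\le C'\|h_I\|_{H^k}+C'\int_0^t\|h(s)\|_\infty\,e^{\lambda s}\|h(s)\|_{H^k}\,ds.$$
Part (b) gives $\int_0^\infty\|h\|_\infty\,ds\le C\delta/\lambda$, so Gronwall's lemma completes the proof. ∎

**Proof of Corollary 2.** For (a), take $a_0=1/(1+\kappa)$ and $\delta_0=\min(a_0,\delta)$. If $0\le f_I\le\delta_0\mu$, then $f_0\le a_0\mu$ and (5) holds.

For (b), choose $a_0\ge a$ with $\kappa a_0<1$, and let constants depend on $\Lambda$ and the fixed parameters. By Lemma 5, $\|h\|_\infty\le C$ on a fixed interval $[0,\tau]$. On that interval, (7) and Gronwall's lemma give
$$\|h\|_{L^2}+\|Q(h,h)\|_{L^2}\le C\|h_I\|_{L^2}\le C\sqrt\varepsilon.$$
By (11) and (13), $\|E(s_0,\xi)\|_{2\to\infty}\le C_{s_0}\langle\xi\rangle^{-3}$ for each $s_0>0$. Hence $G(s_0)$ maps $L^2(\Omega_L)$ boundedly into $L^\infty$. Splitting the integral in (9) at $\tau-s_0$, we obtain
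$$\|h(\tau)\|_\infty\le C_{s_0}\sqrt\varepsilon+Cs_0.$$
Choose $s_0$ and then $\varepsilon$ so that this is at most $\delta$, and apply Theorem 1 from time $\tau$. ∎

## 5. Proof of Theorem 3

**(a)** Here $\gamma_0=\gamma_{\pm2}=0$, and all other $\gamma_n$ are positive. Let $Z\subset H^2(\Omega_L)$ be the subspace that is $L^2$-orthogonal to the three $x$-independent functions $1,e_2,e_{-2}$. It is invariant under $G$.

*Linear decay on $Z$.* For real $\xi$, $E(t,\xi)$ is a contraction. By (11), $\|E(1,\xi)\|_{2\to2}\le1/2$ for all but finitely many $\xi\in\frac{2\pi}L\mathbb Z^2$.

For each remaining $\xi\ne0$, the semigroup $E(t,\xi)$ is compact for $t>0$. It therefore decays exponentially unless its generator has a purely imaginary eigenvalue. Suppose $(\mathcal L-i\xi\cdot\omega)u=i\tau u$. Pairing with $u$ and taking real parts gives $\mathcal Lu=0$, because $\mathcal L\le0$. Then $(\xi\cdot\omega+\tau)u=0$, so $u=0$.

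At $\xi=0$, decay follows from the definition of $Z$. Thus $G$ decays exponentially on $Z$ in the $L^2$ norm. The commutator argument of Theorem 1(c) gives decay in $H^2$. For some $\lambda>0$, the norm $\|r\|_Z=\sup_{t\ge0}e^{\lambda t}\|G(t)r\|_{H^2}$ is therefore equivalent to the $H^2$ norm, and it satisfies $\|G(t)r\|_Z\le e^{-\lambda t}\|r\|_Z$.

*Normal form.* Set
$$\nu=\frac{\beta_0-\beta_2}{\gamma_4},\qquad\sigma=\nu\,(\beta_2+\beta_4-2\beta_3).$$
The last bracket equals $6/5$ for rods and $4/3$ in the Maxwellian case, so $\sigma>0$. This agrees with the formal supercritical bifurcation in [KS].

Let $z(t)$ be the mean of $h(t)e_{-2}$, and write
$$h=2\operatorname{Re}\big(ze_2+\nu z^2e_4\big)+r,\qquad r\in Z.$$
By (8), the term of order $|z|^2$ in $Q(h,h)$ is $2\operatorname{Re}\big((\beta_0-\beta_2)z^2e_4\big)$. It cancels $2\operatorname{Re}(\nu z^2Ae_4)$ in the equation for $r$. Among the terms of $Q(h,h)$ not involving $r$, the $e_2$ component is
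$$\nu|z|^2z\big(Q(e_4,e_{-2})+Q(e_{-2},e_4)\big)=-\sigma|z|^2z\,e_2.$$
Hence, while $|z|+\|r\|_Z\le1$, estimate (7) and Duhamel's formula for $r$ give

$$\begin{aligned}\big|\dot z+\sigma|z|^2z\big|&\le C\big(|z|+\|r\|_Z\big)\|r\|_Z,\\ D^+\|r\|_Z&\le-\lambda\|r\|_Z+C|z|^3+C\big(|z|+\|r\|_Z\big)\|r\|_Z,\end{aligned} \tag{17}$$

where $D^+$ is the upper right derivative.

Fix $\varepsilon\in(0,1)$ with $C\varepsilon\le\sigma/2$, and put $V=|z|+\varepsilon\|r\|_Z$. When $V$ is small, it is comparable to $\|h\|_{H^2}$, and
$$D^+V\le-\tfrac\sigma2|z|^3-\tfrac{\varepsilon\lambda}2\|r\|_Z\le-cV^3.$$
This proves global existence and the upper bound.

For the lower bound, take $r(0)=0$ and $z(0)\ne0$ small. While $\|r\|_Z\le|z|^2$, (17) gives $|\dot z|\le C|z|^3$, so
$$|z(t)|^{-2}\le|z(0)|^{-2}+Ct.$$
Whenever $\|r\|_Z=|z|^2$, we have $D^+(\|r\|_Z-|z|^2)\le-\lambda|z|^2+C|z|^3<0$. So the inequality $\|r\|_Z\le|z|^2$ persists for all time. Since $|z|\le C\|h\|_{L^1}$, the lower bound follows.

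**(b)** Let $\Lambda=\max_n(-\gamma_n)>0$, attained at $n$, and take $h_I=\varepsilon\cos n\varphi$. The solution is independent of $x$, and $e^{t\mathcal L}$ has norm $e^{\Lambda t}$ on $H^2(\mathbb T)$. By (7), (9) and a continuity argument,
$$\|h(t)-\varepsilon e^{\Lambda t}\cos n\varphi\|_{H^2}\le C\varepsilon^2e^{2\Lambda t}$$
as long as $\varepsilon e^{\Lambda t}\le c_0$, where $c_0$ is small and independent of $\varepsilon$. When $\varepsilon e^{\Lambda t}=c_0$, the norm $\|h(t)\|_{L^1}$ is bounded below independently of $\varepsilon$. ∎

## 6. Proof of Theorem 4

We return to general $\mu\ge0$ and first consider solutions that depend only on $y=x_1$. The velocity in this direction is $v=\cos\varphi$.

The proof is a virial argument. The time derivative of the mean distance between particles is an interaction functional of the type introduced by Bony [B]. We bound it by a quantity that is initially negative and can increase only through diffusion. On a line, such a quantity could be built from a convex function of the velocity. The circle has no nonconstant convex function, so we let the test function depend also on the cumulative mass $m$.

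### 6.1 A test function

Fix $m_0=10^{-3}$. For a smooth function $\Psi$ on $\mathbb T\times[-m_0,m_0]$, define
$$\mathcal D\Psi=b(\theta)\,\Delta\Psi+\big(\partial_m\Psi(\varphi,m)-\partial_m\Psi(\varphi_*,m)\big)(v-v_*).$$
Here $\theta=\varphi_*-\varphi\in[-\pi,\pi]$, and $\Delta$ acts at fixed $m$. The expression is linear in $\Psi$ and symmetric in $(\varphi,\varphi_*)$.

**Lemma 9.** There are $\sigma\in(0,1/6)$ and a smooth $\Psi$ such that, everywhere,

$$\mathcal D\Psi\le0,\qquad\Psi(\varphi,m)\ge\sigma m(\cos\varphi-\cos\sigma), \tag{18}$$

and

$$\Psi(\varphi,m)=1-\cos(\varphi-\sigma)+\sigma m(\cos\varphi-\cos\sigma)\qquad\text{for }|\varphi|\le\tfrac16. \tag{19}$$

*Proof.* **Step 1: a dissipative function.** Choose a smooth concave $H:\mathbb R\to\mathbb R$ with $H(s)=s$ for $s\le0.08$ and $H'(s)=0$ for $s\ge0.1$. Put
$$w=1-\cos\varphi,\qquad\Phi(\varphi,m)=H(w-16m)+16m,\qquad J=[-\tfrac13,\tfrac13].$$
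On $J$ we have $w-16m\le\frac1{18}+0.016<0.08$, so $\Phi=w$ there. We claim that, for some $c_1>0$,

$$\mathcal D\Phi\le0\ \text{ always},\qquad\mathcal D\Phi\le-c_1\theta^2\ \text{ if }\varphi\in J\text{ or }\varphi_*\in J. \tag{20}$$

By symmetry, assume $w\le w_*$. Let $p=H'(w-16m)$ and $p_*=H'(w_*-16m)$, so that $1\ge p\ge p_*\ge0$. Write $w',w_*'$ for the values of $w$ after the collision. Concavity gives
$$\Phi(\varphi')\le\Phi(\varphi)+p(w'-w),\qquad\Phi(\varphi_*')\le\Phi(\varphi)+p(w_*'-w),$$
$$\Phi(\varphi)\le\Phi(\varphi_*)+p_*(w-w_*).$$
Adding these three inequalities, we get
$$\Delta\Phi\le p\,\Delta w+(p-p_*)(w_*-w).$$
Since $\partial_m\Phi=16(1-p)$ and $v-v_*=w_*-w$, the second term of $\mathcal D\Phi$ equals $-16(p-p_*)(w_*-w)$. Using $b\le1$, we obtain
$$\mathcal D\Phi\le b\,p\,\Delta w-15(p-p_*)(w_*-w).$$

If $p=0$, the right side vanishes. If $p>0$, then $w<0.116<1-\cos\frac\pi6$, so $|\varphi|<\pi/6$. There are two cases.

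- *Alignment.* Here $|\varphi'|<\pi/6+\pi/4=5\pi/12$, so
$$\Delta w=-2\cos\varphi'\,\big(1-\cos\tfrac\theta2\big)\le-c\theta^2.$$
Hence $\mathcal D\Phi\le-cb_0\,p\,\theta^2$.
- *Reversal.* Here $|\varphi_*|\ge\pi/3$, so $w_*\ge1/2$, $p_*=0$ and $w_*-w\ge1/3$. Since $\Delta w\le4$, we get $\mathcal D\Phi\le4p-5p\le-p\,\theta^2/\pi^2$.

Thus $\mathcal D\Phi\le-c_1p\,\theta^2$ in all cases. If one of the two angles lies in $J$, then so does the one with smaller $w$, and $p=1$. This proves (20).

**Step 2: a perturbation.** Choose a smooth $\chi:\mathbb T\to[0,1]$, supported in $J$ and equal to $1$ on $[-\frac16,\frac16]$. Put
$$R=\chi(\varphi)\big[\cos\varphi-\cos(\varphi-\sigma)+\sigma m(\cos\varphi-\cos\sigma)-2\sigma\big],\qquad\Psi=\Phi+R+2\sigma.$$
Then (19) holds. Also $-4\sigma\le R\le0$ and $\|R\|_{C^2}\le C\sigma$.

We have $|\mathcal DR|\le C\sigma\theta^2$ for all pairs of angles. Indeed, $\Delta R$ is a second difference for alignments, $|\theta|\ge\pi/2$ for reversals, and the remaining term is a product of two first differences.

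If neither angle lies in $J$, then $\mathcal DR=b\,(R(\varphi')+R(\varphi_*'))\le0$. Together with (20), these two facts give $\mathcal D\Psi\le0$ as soon as $C\sigma\le c_1$.

For $|\varphi|\le1/6$, the second inequality in (18) follows from (19). For $|\varphi|\ge1/6$, monotonicity of $H$ gives $\Phi\ge1-\cos\frac16$. So, for small $\sigma$,
$$\Psi\ge1-\cos\tfrac16-2\sigma\ge\sigma\ge\sigma m(\cos\varphi-\cos\sigma).\qquad∎$$

### 6.2 Planar blow-up

**Proposition 10.** There are $T_0,\mu_0>0$ and a nonnegative $g_I\in C_c^\infty((-1,1)\times\mathbb T)$ such that, for every $\mu\in[0,\mu_0]$, the solution of (1) with datum $g_I(x_1,\varphi)$ has maximal existence time at most $T_0$.

*Proof.* Let $g_I\ge0$ be smooth and compactly supported in $|y|<1$, with $\iint g_I\,d\varphi\,dy=2m_0$. By uniqueness, the solution $g$ depends only on $(t,y,\varphi)$. By Lemma 5, it is nonnegative and supported in $|y|\le1+t$. On a bounded time interval it can therefore be regarded as periodic with a large period, so it is smooth while it exists.

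Define
$$\rho=\int g\,d\varphi,\qquad j=\int vg\,d\varphi,\qquad m(t,y)=\int_{-\infty}^y\rho\,dy'-m_0\in[-m_0,m_0].$$
Mass conservation gives $\partial_ym=\rho$ and $\partial_tm=-j$. Hence
$$(\partial_t+v\partial_y)m=\int(v-v_*)g_*\,d\varphi_*.$$

Let $W(t)=\iint\Psi(\varphi,m(t,y))\,g\,d\varphi\,dy$. Integrate by parts, use (6), and symmetrize the transport term in $(\varphi,\varphi_*)$. By (18),
$$W'=\frac12\iiint\mathcal D\Psi\,gg_*\,d\varphi\,d\varphi_*\,dy+\mu\iint\partial_\varphi^2\Psi\,g\,d\varphi\,dy\le C\mu.$$

Next let $I(t)=\frac12\int(m_0^2-m^2)\,dy$. This is finite and nonnegative, and $I(0)>0$. Since $\int m\rho\,dy=0$, the second inequality in (18) gives
$$\sigma I'=\sigma\int mj\,dy=\iint\sigma m(\cos\varphi-\cos\sigma)\,g\,d\varphi\,dy\le W.$$
Therefore, as long as the solution exists,

$$0\le\sigma I(t)\le\sigma I(0)+W(0)\,t+C\mu t^2. \tag{21}$$

It remains to arrange $W(0)<0$. Fix $0\le\rho_I\in C_c^\infty(-1,1)$ of mass $2m_0$, and let $m_I(y)$ be the corresponding function $m$. Take
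$$g_I(y,\varphi)=\rho_I(y)\,\phi\big(\varphi-\sigma-\tau m_I(y)\big),$$
where $\phi$ is a smooth probability density on $\mathbb T$. As $\phi$ concentrates at $0$, $W(0)$ tends to
$$\int_{-m_0}^{m_0}\Psi(\sigma+\tau m,m)\,dm=-\tfrac23m_0^3\,\sigma\sin\sigma\cdot\tau+O(\tau^2),$$
by (19). Choose $\tau>0$ small, and then $\phi$ sufficiently concentrated, so that $W(0)<0$.

Put $T_0=2\sigma I(0)/|W(0)|$, and choose $\mu_0>0$ with $C\mu_0T_0^2<\sigma I(0)$. For $\mu\le\mu_0$, the right side of (21) is negative at $t=T_0$. So the solution cannot exist beyond $T_0$. ∎

### 6.3 Localization

Fix $\mu,\ell,f_0$, and let $\varepsilon$ be so small that $\varepsilon\mu\le\mu_0$. Let $g$ be the solution from Proposition 10 with diffusivity $\varepsilon\mu$, and let $T_g\le T_0$ be its blow-up time. Then
$$g^\varepsilon(t,x,\varphi)=\varepsilon^{-1}g(t/\varepsilon,x_1/\varepsilon,\varphi)$$
solves (1) with diffusivity $\mu$. It is independent of $x_2$ and supported in $|x_1|\le(1+T_0)\varepsilon$. Hence it becomes unbounded on the disc $|x|\le(2+T_0)\varepsilon$ as $t\to\varepsilon T_g$.

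Let $R_0=2+2T_0$, and assume $4R_0\varepsilon<\ell$. Choose a smooth cutoff $0\le\chi_\varepsilon(x)\le1$, equal to $1$ for $|x|\le R_0\varepsilon$ and to $0$ for $|x|\ge2R_0\varepsilon$. On the period cell centred at the origin, set
$$f_I^\varepsilon=\chi_\varepsilon\,g^\varepsilon(0)+(1-\chi_\varepsilon)\,c_\varepsilon,$$
where the constant $c_\varepsilon$ is chosen so that the mean is $f_0$. The first term has $L^p$ norm $O(\varepsilon^{2/p-1})$. Hence $c_\varepsilon\to f_0>0$, the datum is nonnegative for small $\varepsilon$, and $f_I^\varepsilon\to f_0$ in $L^p$ for $p<2$.

By Lemma 5(3), the solution $f$ with this datum equals $g^\varepsilon$ on $|x|\le(2+T_0)\varepsilon$ while both exist. Therefore $T_*\le\varepsilon T_g\le\varepsilon T_0$, and $\|f(t)\|_\infty\to\infty$ as $t\to T_*$.

Finally, for $f\ge0$, formula (2) gives $Q(f,f)\le6\pi\|f\|_\infty\,\Pi f$. Gronwall's lemma yields
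$$\|f(t)\|_\infty\le\|f_I^\varepsilon\|_\infty\exp\Big(6\pi\int_0^t\|\Pi f(s)\|_\infty\,ds\Big).$$
So the integral diverges at $T_*$. This completes the proof of Theorem 4. ∎

## References

[B] J.-M. Bony, *Solutions globales bornées pour les modèles discrets de l'équation de Boltzmann en dimension 1 d'espace*, Journées Équations aux Dérivées Partielles (1987).

[BCG+] J. Bedrossian, J. Chen, M. P. Gualdani, S. Ji, V. Vicol, J. Yang, *Finite time singularities in the Landau equation with very hard potentials*, arXiv:2602.05981.

[BDMMS] É. Bouin, J. Dolbeault, S. Mischler, C. Mouhot, C. Schmeiser, *Hypocoercivity without confinement*, Pure Appl. Anal. 2 (2020).

[BF] É. Bouin, A. Frouvelle, *Quantitative stability of constant equilibria in a non-linear alignment model of self-propelled particles*, arXiv:2604.05927.

[BP] D. Benedetto, M. Pulvirenti, *On the one-dimensional Boltzmann equation for granular flows*, M2AN Math. Model. Numer. Anal. 35 (2001).

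[CSWX] J. A. Carrillo, R. Shu, L. Wang, W. Xu, *To blow-up or not to blow-up for a granular kinetic equation*, arXiv:2403.12735.

[CZG] M. Coti Zelati, T. Gallay, *Enhanced dissipation and Taylor dispersion in higher-dimensional parallel shear flows*, J. London Math. Soc. 108 (2023).

[DMS] J. Dolbeault, C. Mouhot, C. Schmeiser, *Hypocoercivity for linear kinetic equations conserving mass*, Trans. Amer. Math. Soc. 367 (2015).

[GH] M. Gu, S. He, *Mixing, enhanced dissipation and phase transition in the kinetic Vicsek model*, arXiv:2409.19859.

[HKMS] S. Hittmeir, L. Kanzler, A. Manhart, C. Schmeiser, *Kinetic modelling of colonies of myxobacteria*, Kinet. Relat. Models 14 (2021), 1–24.

[JR] P.-E. Jabin, T. Rey, *Hydrodynamic limit of granular gases to pressureless Euler in dimension 1*, arXiv:1602.09103.

[JSW+] N. Jiang, F. Shao, D. Wei, Z. Zhang, K. Zhou, *On blow-up for the cut-off Boltzmann equation with very hard potentials*, arXiv:2611.02970.

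[KS] L. Kanzler, C. Schmeiser, *Kinetic model for myxobacteria with directional diffusion*, arXiv:2109.13184.

[MSW] S. Merino-Aceituno, C. Schmeiser, R. Winter, *Stability of equilibria of the spatially inhomogeneous Vicsek-BGK equation across a bifurcation*, arXiv:2404.00347.

[W] D. Wei, *Diffusion and mixing in fluid flow via the resolvent estimate*, Sci. China Math. 64 (2021).
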